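# Any positive angle implies a gap: sharp finite-size criteria for frustration-free Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kastoryano and Lucia proved that a finite-range frustration-free Hamiltonian is uniformly gapped if and only if the ground-space overlap $\delta=\|P_AP_B-P_{A\cup B}\|$ decays polynomially in the width $\ell$ of $A\cap B$. We show that no decay need be assumed. In every dimension, a uniform bound $\delta<1$ at one width suffices. So does the bound $\delta\le 1-C\ell/n$ on regions up to one finite size $n$, and the order $\ell/n$ is optimal. The main step is the inequality
$$\text{global gap}\ \ge\ \text{gap at size } n\ -\ C/n^2,$$
which has the optimal error and no multiplicative loss. It implies that the open-boundary gaps of every translation-invariant finite-range frustration-free model converge in the thermodynamic limit. It also extends to trees and planar graphs.

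## 1. Setting and previous results

Each site of a set $\Gamma$ carries a finite-dimensional Hilbert space. The interactions are nonzero operators $0\le h_i\le 1$ with finite nonempty supports $X_i$. Write $i\sim j$ if $X_i\cap X_j\neq\emptyset$. We assume that each $i$ has at most $g$ indices $j\sim i$, itself included.

For finite $S\subset\Gamma$, let $H_S=\sum_{X_i\subset S}h_i$. Let $P_S$ project onto $\ker H_S$, and put $P_S^\perp=1-P_S$. We assume frustration-freeness: $P_S\ne0$. Let $\operatorname{gap}(S)$ be the least nonzero eigenvalue of $H_S$, or $+\infty$ if $H_S=0$. Translation invariance is not assumed.

In the *Euclidean setting*, $\Gamma\subset\mathbb R^D$ and every $X_i$ has sup-norm diameter at most $r>0$. Fix a family $\mathcal F$ of finite subsets of $\Gamma$ that is closed under intersection with products of intervals. Examples are all boxes, or all finite subsets as in [1]. Let $\mathcal F_n$ consist of the members contained in a translate of $(0,n]^D$, and put $\mathcal F_\infty=\mathcal F$. For $n\le\infty$ and $\ell>0$ define
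$$
\gamma_n=\inf_{\Lambda\in\mathcal F_n}\operatorname{gap}(\Lambda),\qquad
\delta_n(\ell)=\sup_{\Lambda\in\mathcal F_n,\ j,\ s}\big\|P_{\Lambda\cap\{x_j\le s+\ell\}}\,P_{\Lambda\cap\{x_j>s\}}-P_\Lambda\big\|.
$$
The norm is the cosine of the angle between two ground spaces, so $\delta_n(\ell)\le1$. The model is *gapped* if $\gamma_\infty>0$.

**Overlap criteria.** The main theorem of Kastoryano and Lucia [1] says that a gap is equivalent to each of three conditions on the overlaps: exponential decay, polynomial decay, and summability along a geometric sequence of scales. The refinements [2,3] still require summability over all scales. For chains, one fixed width suffices if the overlap is below a numerical constant, namely $1/2$ in [4] and $1/\sqrt2$ in [5,6]. See [7] for a recent refinement of that method.

**Local gap criteria.** These have the form
$$\text{global gap}\ \ge\ a\cdot(\text{gap at size }n)-\text{error}.$$

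| Source | Setting | $a$ | Order of error |
|---|---|---|---|
| Knabe [8], Lemm [9] | periodic, nearest-neighbour | $1$ | $n^{-1}$ |
| Gosset–Mozgunov [10] | the same, $D=1,2$ | $5/6$, $3/4$ | $n^{-2}$ |
| Lemm–Xiang [11] | the same, any $D$ | $(5/6)^D$ | $n^{-2}$ |
| Anshu [12] | open or periodic boxes in $\mathbb Z^D$ | $6^{-D}$ | $n^{-2}$ |

For gapless models on general Euclidean graphs, Lemm and Lucia [3] obtained the threshold $(\log n)^{4+\epsilon}/n^2$. This improved the threshold $(\log n)^{2+\epsilon}/n$ of [1].

## 2. New results

Put $K=\lceil(5\cdot10^4D\,3^D)^{1/2}\rceil$ and $C_D=10DK\ln(10DK)$.

**Theorem A.** In the Euclidean setting the following hold.

1. For all $n\le\infty$ and $\ell,\ell'>0$, we have $\delta_n(\ell+\ell')\le\delta_n(\ell)\,\delta_n(\ell')$.
2. If one finite $n$ and one $\ell\ge r$ satisfy
$$\delta_n(\ell)\le 1-C_D\,\ell/n,\tag{1}$$
then $\gamma_\infty\ge\gamma_n/2$.
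3. Suppose $\gamma_n>0$ for every finite $n$. Then these statements are equivalent:
   - (i) $\gamma_\infty>0$;
   - (ii) $\delta_\infty(r)<1$;
   - (iii) $\delta_\infty(\ell)$ decays exponentially in $\ell$;
   - (iv) $\delta_\infty(\ell)<1$ for some $\ell>0$;
   - (v) inequality (1) holds for some finite $n$ and some $\ell\ge r$;
   - (vi) $\gamma_n>10^4Dgr^2/n^2$ for some finite $n>r$.

The hypothesis in part 3 is automatic for periodic interactions. It is also needed to start the recursion in [1]. Parts 1 and 2, and with them the sufficiency of (iv) and (v), are the new content. Under that hypothesis, every gapless model satisfies $\delta_n(\ell)>1-C_D\ell/n$ for all finite $n$ and all $\ell\ge r$.

The second theorem needs no Euclidean structure.

**Theorem B.** Let $\Lambda$ be finite. Let $\varphi:\Lambda\to(0,N]$ vary by at most $r$ on each support $X_i\subset\Lambda$. Write $\Lambda(s,t]=\{x\in\Lambda:s<\varphi(x)\le t\}$. Then for $r<n\le N$,
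$$
\operatorname{gap}(\Lambda)\ \ge\ \min_{0\le s\le N-n}\operatorname{gap}\big(\Lambda(s,s+n]\big)-\frac{10^4gr^2}{n^2}.
$$

**Corollary 1 (boxes).** In the Euclidean setting, let $\Lambda\subset R=\prod_j(0,N_j]$ be finite and let $r<n_j\le N_j$. Then
$$
\operatorname{gap}(\Lambda)\ge\min_V\operatorname{gap}(\Lambda\cap V)-10^4gr^2\sum_{j=1}^Dn_j^{-2},\tag{2}
$$
where $V$ ranges over the translates of $\prod_j(0,n_j]$ inside $R$. In particular, for $n>r$,
$$
\gamma_n-10^4Dgr^2/n^2\ \le\ \gamma_\infty\ \le\ \gamma_n.\tag{3}
$$
On the torus $\prod_j\mathbb Z/N_j\mathbb Z$, inequality (2) holds with twice the error, for integers $n_j>r$ with $N_j\ge2n_j+4r$.

Thus $a=1$ and an error of order $n^{-2}$ hold simultaneously. Inequality (3) also gives the threshold of [3] without its logarithm. Having $a=1$ for open boxes of one exact size has a qualitative consequence.

**Corollary 2 (the gap has a thermodynamic limit).** For a nonzero translation-invariant finite-range frustration-free interaction on $\mathbb Z^D$, let $\Delta(\mathbf n)$ be the gap of the open box with $n_1\times\dots\times n_D$ sites. Then
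$$
\lim_{\min_j n_j\to\infty}\Delta(\mathbf n)\quad\text{exists and equals}\quad\sup_{n_1,\dots,n_D>r}\Big(\Delta(\mathbf n)-10^4gr^2\sum_jn_j^{-2}\Big).
$$

Call a set *$s$-connected* if any two of its points are joined within it by steps of length at most $s$. A connected graph has *Assouad–Nagata dimension at most $d$*, with constant $\kappa$, if for every $s>0$ it is a union of sets $U_0,\dots,U_d$ whose $s$-connected subsets have diameter at most $\kappa s$. Planar graphs have $d\le2$ [13]. This includes trees and hyperbolic tilings, which are outside the scope of [1,3,12].

**Corollary 3 (graphs).** On such a graph, suppose that the supports have diameter at most $r<n$. Then every finite $\Lambda$ contains a set $S$ of diameter at most $(3\kappa+2)n$ with
$$\operatorname{gap}(\Lambda)\ge\operatorname{gap}(S)-10^4(d+1)gr^2/n^2.$$

**Method and credit.** We treat Nachtergaele's martingale differences [5] as the spectral projections of a position operator, the position of the leftmost excitation. We show that the resolvent of $H$ is local in this variable, and then apply IMS localization to the resolvent. IMS localization and Agmon-type weighted estimates come from the theory of Schrödinger operators; see [14]. Weighted squares of local Hamiltonians come from [10], and the coarse-graining in Section 6 follows [12,15]. Theorem A(1) is analogous to the submultiplicativity of maximal correlation along a Markov chain.

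## 3. Four lemmas

In Sections 3 and 4 we work in the setting of Theorem B, rescaled so that $r=1$. Write $H=H_\Lambda$ and $\gamma=\operatorname{gap}(\Lambda)$. We may assume $H\ne0$. Put
$$a_i=\min_{X_i}\varphi,\qquad b_i=\max_{X_i}\varphi,\qquad P_t=P_{\{\varphi\le t\}},\qquad H[w]=\sum_iw_ih_i.$$
Then $b_i-a_i\le1$. If $i\sim j$, then $|a_i-a_j|\le1$ and $|b_i-b_j|\le1$.

We first note that
$$H_S\neq0\ \Longrightarrow\ \operatorname{gap}(S)\le g.\tag{4}$$
Indeed, $\ker H_S$ is a proper nonzero subspace, so it is not invariant under all one-site operators. Choose $\Omega\in\ker H_S$ and a one-site operator $O$ with $u=P_S^\perp O\Omega\ne0$. All but at most $g$ terms of $H_S$ annihilate $u$, so $\langle u,H_Su\rangle\le g\|u\|^2$.

**Lemma 1.** If $c_{ij}=c_{ji}\ge0$, then
$$\sum_{i,j}c_{ij}h_ih_j\ge-\sum_i\Big(\sum_{j\sim i}c_{ij}\Big)h_i.\tag{5}$$
Consequently, for real weights $w_i$,
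$$\tfrac12\big(H[w^2]H+HH[w^2]\big)\ge H[w]^2-\tfrac12\sum_i\sum_{j\sim i}(w_i-w_j)^2\,h_i.\tag{6}$$

*Proof.* If $i=j$ or $i\not\sim j$, then $h_ih_j\ge0$. For the remaining pairs use
$$h_ih_j+h_jh_i\ge-h_i^2-h_j^2\ge-h_i-h_j.$$
This proves (5). The left side of (6) equals $H[w]^2+\frac12\sum_{i,j}(w_i-w_j)^2h_ih_j$, so (6) follows. ∎

The next estimate uses no gap assumption. It is also independent of the size of the level sets of $\varphi$.

**Lemma 2 (locality of the resolvent).** Let $0<\lambda\le g$, $G=\lambda(H+\lambda)^{-1}$ and $m=4\sqrt{g/\lambda}$. For every real $t$ and every integer $k\ge0$,
$$\|P_{t-km}^\perp\,G\,P_t\|\le\tfrac12\,4^{-k}.$$

*Proof.* For $k=0$, use $P_t^\perp GP_t=P_t^\perp(G-\frac12)P_t$ and $0\le G\le1$.

Let $k\ge1$. Take a unit vector $u\in\operatorname{ran}P_t$, and put
$$v=Gu,\qquad e(s)=\sum_{b_i\le s}\langle v,h_iv\rangle.$$
The spectral theorem gives $e(s)\le\langle v,Hv\rangle\le\lambda/4$.

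For $s\le t+1$ define
$$w_i=\min\Big\{1,\frac{(s-1-b_i)_+}{m-1}\Big\}.$$
These weights have three properties.

- If $w_i\ne0$, then $b_i<t$. Hence $H[w^2](H+\lambda)v=\lambda H[w^2]u=0$.
- If $b_i\le s-m$, then $w_i=1$.
- If $j\sim i$, then $|w_i-w_j|\le1/(m-1)$, and the difference vanishes unless $b_i\le s$.

Take the expectation of (6) in $v$. Since $m-1\ge3\sqrt{g/\lambda}$, we obtain
$$\|H[w]v\|^2+\lambda\,e(s-m)\le\frac{g}{2(m-1)^2}\,e(s)\le\frac\lambda{16}\,e(s).\tag{7}$$
In particular, $e(s-m)\le e(s)/16$ for all $s\le t+1$.

Now fix $s=t+1-(k-1)m$. Then $e(s)\le16^{1-k}\lambda/4$, so (7) gives $\|H[w]v\|\le\frac\lambda2\,4^{-k}$.

Let $Q=P^\perp_{t-km}$. If $w_i<1$, then $a_i>s-m-1=t-km$, so $h_i$ commutes with $Q$. Thus $H[1-w]\ge0$ commutes with $Q$. Apply $Q$ to $(H+\lambda)v=\lambda u$ and use $Qu=0$:
$$(H[1-w]+\lambda)\,Qv=-QH[w]v.$$
Therefore $\|Qv\|\le\lambda^{-1}\|H[w]v\|\le\frac12 4^{-k}$. ∎

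The next lemma is a polynomial version of an overlap bound in [3], which builds on [16]. We give a direct proof with an explicit constant.

**Lemma 3.** Let $A=\{\varphi\le t\}$ and $B=\{\varphi>s\}$, with $t-s>1$. Then
$$\|P_AP_B-P_\Lambda\|\le\frac{\sqrt{8g/\gamma}}{t-s-1}.$$

*Proof.* Take unit vectors $u\in\operatorname{ran}P_A$ and $v\in\operatorname{ran}P_B$. Put $u_\tau=e^{-\tau H}u$ and $v_\tau=e^{-\tau H}v$. Let $w_i=(t-b_i)_+$ and $\tilde w_i=(a_i-s)_+$. Then $H[w^2]u=0$, and (6) gives
$$\frac d{d\tau}\langle u_\tau,H[w^2]u_\tau\rangle\le g\langle u_\tau,Hu_\tau\rangle=-\frac g2\frac d{d\tau}\|u_\tau\|^2.$$
Hence $\langle u_\tau,H[w^2]u_\tau\rangle\le g/2$ for all $\tau\ge0$. In the same way, $\langle v_\tau,H[\tilde w^2]v_\tau\rangle\le g/2$.

Since $w_i+\tilde w_i\ge t-s-1$, Cauchy–Schwarz yields
$$
\begin{aligned}
(t-s-1)\,|\langle u_\tau,Hv_\tau\rangle|&\le\sum_i(w_i+\tilde w_i)\,\|h_i^{1/2}u_\tau\|\,\|h_i^{1/2}v_\tau\|\\
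&\le\sqrt{g/2}\,\big(\|H^{1/2}u_\tau\|+\|H^{1/2}v_\tau\|\big).
\end{aligned}
$$
Moreover,
$$\Big(\int_0^\infty\|H^{1/2}u_\tau\|\,d\tau\Big)^2\le\frac1\gamma\int_0^\infty e^{\gamma\tau}\|H^{1/2}u_\tau\|^2\,d\tau\le\frac1\gamma\sup_{E\ge\gamma}\frac E{2E-\gamma}=\frac1\gamma,$$
and likewise for $v$. Insert these bounds into
$$\langle u,P_\Lambda^\perp v\rangle=2\int_0^\infty\langle u_\tau,Hv_\tau\rangle\,d\tau,$$
and use $P_AP_\Lambda^\perp P_B=P_AP_B-P_\Lambda$. ∎

From now on, $\mu$ denotes the minimum in Theorem B. The last lemma is a bound of the type proved in [10,12]. We need it only when $\gamma$ is of order $n^{-2}$ or smaller.

**Lemma 4.** If $n\ge100$, then $\mu\le4\gamma+20g/n^2$.

*Proof.* Let $L=n-1$. Put $f(y)=\sqrt{2/L}\,\sin(\pi y/L)$ on $[0,L]$ and $f=0$ elsewhere. Then
$$\|f\|_2=1,\qquad\|f'\|_2=\pi/L,\qquad\Big(\int f\Big)^2=8L/\pi^2.$$
Let $W_s=\sum_if(b_i-s-1)h_i$. It vanishes unless $-n<s<N$, and all integrals in $s$ below run over this range.

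Let $s'$ be the point of $[0,N-n]$ nearest to $s$, and put $S_s=\Lambda(s',s'+n]$. Every term occurring in $W_s$ is supported in $S_s$. Each of the three ranges $s<0$, $0\le s\le N-n$ and $s>N-n$ contributes at most $nH$ to $\int H_{S_s}\,ds$. Thus
$$\int H_{S_s}\,ds\le3nH,\qquad\int W_s\,ds=\Big(\int f\Big)H.$$

Put $c_{ij}=\frac12\|f(\cdot+b_i)-f(\cdot+b_j)\|_2^2$. This is at most $\pi^2/(2L^2)$ when $i\sim j$. By (5),
$$\int W_s^2\,ds=H^2-\sum_{i,j}c_{ij}h_ih_j\le H^2+\frac{\pi^2g}{2L^2}H.$$

Let $\psi$ be a unit vector with $H\psi=\gamma\psi$. Then
$$\langle\psi,W_s\psi\rangle=\langle P_{S_s}^\perp\psi,W_s\psi\rangle\le\mu^{-1/2}\langle\psi,H_{S_s}\psi\rangle^{1/2}\,\|W_s\psi\|.$$
Integrating and applying Cauchy–Schwarz gives
$$\frac{8L}{\pi^2}\gamma^2\le\frac{3n\gamma}\mu\Big(\gamma^2+\frac{\pi^2g\gamma}{2L^2}\Big).$$
So $\mu\le\frac{3\pi^2n}{8L}\big(\gamma+\frac{\pi^2g}{2L^2}\big)$. The claim follows from $n/L\le100/99$. ∎

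## 4. Proof of Theorem B

**Step 1: reductions.** Among the finitely many sets $\Lambda(s,t]$ with $0\le s$, $t\le N$ and $t-s\ge n$, choose one with the least gap. Replace $\Lambda$ by this set, $\varphi$ by $\varphi-s$, and $N$ by $t-s$. This does not increase $\gamma$ and does not decrease $\mu$. We may therefore assume
$$\operatorname{gap}(\Lambda(0,y])\ge\gamma\qquad(n\le y\le N).\tag{8}$$

Since $n>1$, some admissible slab of width $n$ contains a term. By (4), both $\mu$ and $\gamma$ are at most $g$. The theorem is therefore trivial for $n\le100$, and we assume $n>100$.

If $\gamma<2400g/n^2$, Lemma 4 gives $\mu\le\gamma+7220g/n^2$, as required. So we also assume
$$\eta:=\frac{600g}{\gamma n^2}\le\frac14.$$

**Step 2: localizing the leftmost excitation.** Let $G=\gamma(H+\gamma)^{-1}$ and $m=4\sqrt{g/\gamma}$. The operators
$$E_p=P_{(p-1)m}-P_{pm}\qquad(p\in\mathbb Z)$$
are mutually orthogonal projections with sum $P_\Lambda^\perp$. For $p<q$ we have $E_p\le P_{pm}^\perp$ and $E_q\le P_{(q-1)m}$. Lemma 2, together with its adjoint, gives
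$$\|E_pGE_q\|\le\tfrac12\,4^{1-|p-q|}\qquad(p\ne q).\tag{9}$$

Let $M=\lfloor3n/(4m)\rfloor$. Since $\eta\le1/4$, we have $M\ge1$. Define $f:\mathbb Z\to\mathbb R$ by
$$f(p)=\sqrt{\tfrac2{M+1}}\,\sin\tfrac{\pi p}{M+1}\quad(1\le p\le M),$$
and $f=0$ elsewhere. Then $\|f\|_2=1$. Put $c_k=\frac12\|f-f(\cdot+k)\|_2^2$. The triangle inequality gives $c_k\le k^2c_1$, and
$$c_1=1-\cos\frac\pi{M+1}\le\frac{\pi^2}{2}\Big(\frac{4m}{3n}\Big)^2\le\frac{141g}{\gamma n^2}.$$

Take a unit vector $\psi$ with $H\psi=\gamma\psi$. Then $G\psi=\psi/2$ and $\psi=\sum_pE_p\psi$. For $z\in\mathbb Z$ let $\psi_z=\sum_pf(p-z)E_p\psi$. We have $\sum_z\|\psi_z\|^2=1$ and
$$\sum_z\langle\psi_z,G\psi_z\rangle=\frac12-\sum_{p\ne q}c_{p-q}\langle E_p\psi,GE_q\psi\rangle.$$
By (9) and the bound $\sum_p\|E_p\psi\|\,\|E_{p+k}\psi\|\le1$, the last sum has modulus at most
$$c_1\sum_{k\ge1}k^2\,4^{1-k}=\tfrac{80}{27}\,c_1\le3c_1.$$
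So some $u=\psi_z/\|\psi_z\|$ satisfies
$$\langle u,Gu\rangle\ge\frac12-\frac{423g}{\gamma n^2}.\tag{10}$$
Put $x=zm$ and $y=\min\{(z+M)m,N\}$. By construction,
$$P_xu=u,\qquad P_yu=0,\qquad 0<y-x\le3n/4.$$

**Step 3: a slab of width $n$ detects $u$.** If $y\le n$, take $S=\Lambda(0,n]$. Then $P_Su=0$.

If $y>n$, take $S=\Lambda(y-n,y]$. Then $P_Su=(P_SP_x-P_y)u$. Apply Lemma 3 to the system $\Lambda(0,y]$, with $t=x$ and $s=y-n$. Its gap is at least $\gamma$ by (8), and $t-s-1\ge n/4-1\ge0.24\,n$.

In both cases,
$$\|P_Su\|^2\le\frac{8g}{\gamma\,(0.24\,n)^2}\le\frac{139g}{\gamma n^2}.\tag{11}$$

**Step 4: comparison.** We have $H\ge H_S\ge\mu P_S^\perp$. Inversion reverses the operator order, so
$$G\le P_S+\frac\gamma{\gamma+\mu}P_S^\perp.$$
Combining this with (10) and (11) gives $\gamma/(\gamma+\mu)\ge\frac12-\eta$. Hence
$$\mu\le\gamma\,\frac{1+2\eta}{1-2\eta}\le\gamma+8\eta\gamma=\gamma+\frac{4800g}{n^2}.\qquad∎$$

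## 5. Proofs of the corollaries

If a frustration-free Hamiltonian is a sum of Hamiltonians on disjoint sets of sites, its gap is the least of their gaps. We use this twice.

**Corollary 1.** Apply Theorem B to each coordinate in turn, each time to the slab selected in the previous step. This gives (2), and (3) follows.

On a torus, treat one periodic coordinate, of length $N\ge2n+4r$, at a time. Let $\rho\in[0,N/2]$ be the distance of that coordinate from $0$. Apply Theorem B to
$$\varphi=\min\{\max\{\rho,r\},\,N/2-r\}\in(0,N/2].$$
In that coordinate, the resulting slab has one of two forms.

- It consists of two arcs of length $n$, separated on both sides by at least $2r$. They do not interact, and we keep the one with the smaller gap.
- It is one arc of length at least $2n$, whose complement has length at least $2r$. We apply Theorem B once more, along the arc, to reach length $n$. ∎

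**Corollary 2.** Let $\sigma$ be the supremum in the statement. Fixing $\mathbf n$ in (2) and letting the large box grow shows that $\liminf\Delta\ge\sigma$. By the definition of $\sigma$, we have $\Delta(\mathbf n)\le\sigma+10^4gr^2\sum_jn_j^{-2}$. So $\limsup\Delta\le\sigma$. ∎

**Corollary 3.** Assume $H_\Lambda\ne0$. Take the cover $U_0,\dots,U_d$ at scale $3n$, discarding empty sets. Apply Theorem B successively to the functions $1+\operatorname{dist}(\cdot,U_j)$. This gives $S'\subset\Lambda$ on which each of these functions varies by less than $n$, and
$$\operatorname{gap}(S')\le\operatorname{gap}(\Lambda)+10^4(d+1)gr^2/n^2.$$
The set $S'$ is nonempty, so it meets some $U_j$. It therefore lies within distance $n$ of that $U_j$.

Choose an $r$-connected component $S$ of $S'$ with $\operatorname{gap}(S)=\operatorname{gap}(S')$. Map each point of $S$ to a nearest point of $U_j$. The image is $3n$-connected, so its diameter is at most $3\kappa n$. Thus $\operatorname{diam}S\le(3\kappa+2)n$. ∎

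## 6. Proof of Theorem A

### Part 1

Fix $\Lambda$ and a direction $j$. Write
$$L_t=P_{\Lambda\cap\{x_j\le t\}},\qquad R_t=P_{\Lambda\cap\{x_j>t\}},\qquad P=P_\Lambda.$$
The projections $L_t$ and $R_t$ act on disjoint sets, so they commute. For $s<t<u$ we also have $L_uL_t=L_u$ and $R_tR_s=R_s$. Therefore
$$(L_uR_t-P)(L_tR_s-P)=L_uL_tR_tR_s-P=L_uR_s-P.$$
Take norms, with $t=s+\ell$ and $u=t+\ell'$. ∎

### Part 2

We use a standard inequality for two projections; compare [2,4]. For $A,B\subset S$,
$$P_A^\perp+P_B^\perp\ge\big(1-\|P_AP_B-P_S\|\big)P_S^\perp.\tag{12}$$
To prove it, let $p=P_A-P_S$ and $q=P_B-P_S$. The row operator $T=(p\ \ q)$ satisfies
$$\|p+q\|=\|TT^*\|=\|T^*T\|\le1+\|pq\|.$$
Now use $pq=P_AP_B-P_S$ and $P_A^\perp+P_B^\perp=2P_S^\perp-p-q$.

**Amplifying the angle.** Let $\theta=C_D\ell/n$, which is at most $1$ by (1). Put
$$\varepsilon=\frac1{10DK},\qquad k=\Big\lceil\frac{\ln(10DK)}\theta\Big\rceil,\qquad L=k\ell,\qquad m=4DL.$$
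Part 1 gives $\delta_n(L)\le(1-\theta)^k\le\varepsilon$. Also $k\le2\ln(10DK)/\theta$. Hence $r\le L\le n/(5DK)$ and $Km\le n$.

**A coarse-grained Hamiltonian.** Fix $\Lambda\in\mathcal F$ with $H_\Lambda\neq0$, and fix a shift $y\in[0,m)^D$. For $z\in\mathbb Z^D$ define
$$V_z=y+mz+(0,m+L]^D,\qquad Q_z=P^\perp_{\Lambda\cap V_z}.$$
Since $L\ge r$, every support $X_i$ lies in some $V_z$. Thus $\sum_zQ_z$ has the same kernel as $H_\Lambda$.

Let $Z\subset\mathbb Z^D$ be a box with $k_j$ points in direction $j$, where $1\le k_j\le K-1$. The set $V_Z=\bigcup_{z\in Z}V_z$ is a box with sides $k_jm+L\le n$. We claim that
$$\sum_{z\in Z}Q_z\ge(1-\varepsilon)^{\sum_j(k_j-1)}\,P^\perp_{\Lambda\cap V_Z}.\tag{13}$$
This is an equality when $Z$ is one point. Otherwise split $Z$ into two nonempty boxes $\{z_j<c\}$ and $\{z_j\ge c\}$, with $c$ an integer. The corresponding regions are
$$V_Z\cap\{x_j\le y_j+mc+L\}\quad\text{and}\quad V_Z\cap\{x_j>y_j+mc\}.$$
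So (13) follows by induction from (12) and $\delta_n(L)\le\varepsilon$.

The two sides of (13) have the same kernel, and $(1-\varepsilon)^{DK}\ge0.9$. Thus $\sum_{z\in Z}Q_z$ has gap at least $0.9$.

**Passing to all of $\Lambda$.** Merge the sites of $\Lambda$ in $y+mz+(0,m]^D$ into a single site $z$. An empty cell receives the space $\mathbb C$. The nonzero $Q_z$ form a frustration-free interaction on $\mathbb Z^D$ with supports $z+\{0,1\}^D$. Its parameters are $r=1$ and $g=3^D$.

The terms inside a cube of side $K$ are indexed by a box $Z$ with $K-1$ points per side. Applying (2) with every $n_j=K$ therefore gives
$$\sum_zQ_z\ge\Big(0.9-\frac{10^4D\,3^D}{K^2}\Big)P_\Lambda^\perp\ge0.7\,P_\Lambda^\perp.$$
Since $\Lambda\cap V_z\in\mathcal F_n$, it follows that
$$0.7\,\gamma_nP_\Lambda^\perp\le\sum_zH_{\Lambda\cap V_z}.$$

Finally, average over $y$. On average a given point lies in $(1+L/m)^D\le e^{1/4}<1.4$ of the cubes $V_z$. The averaged right side is therefore at most $1.4\,H_\Lambda$. Hence $\operatorname{gap}(\Lambda)\ge\gamma_n/2$. ∎

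### Part 3

The equivalence of (i) and (vi) follows from (3). Part 1 gives (ii)⇒(iii), and (iii)⇒(iv) is trivial. If (iv) holds, Part 1 lets us take $\ell\ge r$. Since $\delta_n\le\delta_\infty$, inequality (1) then holds for large $n$, which is (v). Part 2 gives (v)⇒(i).

For (i)⇒(ii) we use the detectability lemma, as in [1]. In the form proved in [15], it states the following. Let $q_i$ be projections, each commuting with all but at most $g$ others. Suppose that $\sum_iq_i$ is frustration-free, with kernel projection $P$ and gap at least $\gamma$. Then the product $T=\prod_i(1-q_i)$, taken in any order, satisfies
$$\|T-P\|\le(1+\gamma/g^2)^{-1/2}.$$

Fix $\Lambda\in\mathcal F$, and for $X_i\subset\Lambda$ let $q_i$ project onto the range of $h_i$. Then $\sum_iq_i\ge H_\Lambda$, and the two operators have the same kernel. Every such $X_i$ lies in $A=\Lambda\cap\{x_j\le s+r\}$ or in $B=\Lambda\cap\{x_j>s\}$. Order $T$ with the terms supported in $A$ on the left. Then
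$$P_AP_B-P_\Lambda=P_A(T-P_\Lambda)P_B.$$
So $\delta_\infty(r)\le(1+\gamma_\infty/g^2)^{-1/2}<1$. ∎

## 7. Sharpness

**The order $\ell/n$ in (1) is optimal.** Place a qubit at each site of $\mathbb Z^D$. On each edge, take the projection onto the span of $|11\rangle$ and $|01\rangle-|10\rangle$. This is the PVBS model with all parameters equal to $1$. Let $\mathcal F$ be the family of boxes. The model is gapless, because its one-particle sector is half the graph Laplacian.

For overlapping boxes $A,B$ whose union is a box, [17, Lemma 3.3] (also quoted in [1]) gives
$$\|P_AP_B-P_{A\cup B}\|^2=\frac{|A\setminus B|\,|B\setminus A|}{|A|\,|B|}.$$
Hence $\delta_n(\ell)\le1-\ell/n$ for integers $1\le\ell\le n$. So $C_D$ cannot be replaced by $1$, or by any quantity tending to zero.

**The order $n^{-2}$ in Theorem B is optimal, even within gapped phases.** The spin-$\frac12$ XXZ kink chain with anisotropy $J\ge1$ is a sum of nearest-neighbour projections. Its gap on $n$ sites is $1-J^{-1}\cos(\pi/n)$ [18]. This exceeds the limiting gap $1-J^{-1}$ by $(1+o(1))\,\pi^2/(2Jn^2)$.

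The numerical constants have not been optimized. For numerical work on small periodic nearest-neighbour systems, the thresholds in [10,11] remain smaller than ours.
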